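\documentclass[aps,pra,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{Escape from the stadium billiard under weak noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stadium billiard with a hole in its arcs when every reflection angle is perturbed by Gaussian noise of intensity $\xi$. We prove that the asymptotic escape rate is $(\Lambda+o(1))(2\pi\xi/\ell)^{2/3}$, where $\ell$ is the length of the flat sides in units of the radius. The number $\Lambda$ depends neither on $\ell$ nor on the size and position of the hole. We also obtain the scaling limit of the survival probability, which has a single crossover from a $1/t$ decay to an exponential one at times of order $\xi^{-2/3}$. Both results are expressed through a randomly accelerated particle that moves between two walls with a random coefficient of restitution.
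\end{abstract}

\maketitle

{\bfseries\noindent
A billiard with a hole empties slowly if its phase space contains sticky structures, and at long times even very weak noise changes the way it empties. For islands of regular motion this change is understood through random-walk arguments. Less is known when the sticky structure is a family of periodic orbits of zero measure, as in the stadium. Here we solve this case to leading order in the noise. The trajectories that survive longest bounce almost perpendicularly between the flat sides, while their drift velocity diffuses and is rescaled by a random factor at each end. This motion fixes the escape rate and the shape of the survival probability, and neither of them retains any information about the hole.}

\section{Introduction}

Leaks are a standard way of probing a chaotic system, and their main observable is the survival probability $P(t)$~\cite{rmp}. The effect of noise on its long-time tail has been studied through random-walk models and simulations~\cite{floriani,kantz,endler,rodrigues,nieto}. Altmann, Leit\~ao and Viana Lopes~\cite{ALV} described five regimes of decay for noisy billiards with mixed phase space. In their description the deterministic power law ends at a time $t_D$. It is followed by a $t^{-1/2}$ decay, caused by random walks inside the regular regions, and after $t_{III}\sim\xi^{-2}$ by an exponential decay with rate $\gamma_\xi\sim\xi^2$. They also considered billiards such as the stadium, whose stickiness comes from marginally unstable periodic orbits (MUPOs). For these they predicted that the $t^{-1/2}$ regime is missing, so that $t_{III}=t_D$, but they did not determine this time or the final rate.

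Biswas~\cite{biswas} found numerically that noise restores exponential decay in marginally stable open systems, and Chappell and Tanner~\cite{chappell} computed escape rates for a noisy rectangle. For closed tables, Lin~\cite{lin} studied the invariant density of the noisy stadium numerically, and Markarian et al.~\cite{mrstv} proved ergodicity of randomly perturbed convex billiards at fixed noise strength. We know of no earlier derivation of the weak-noise escape rate of the stadium.

In this paper we prove the prediction of Ref.~\cite{ALV} for the stadium, with the same noise on the reflection angle, and we make it quantitative. We obtain the exponent and the prefactor of $\gamma_\xi$ and the full crossover function of $P(t)$. The hole is fixed and may be arbitrarily small. Section~\ref{sec.closed} collects what we need about the closed stadium, Sec.~\ref{sec.open} adds the hole, and Sec.~\ref{sec.noisy} adds the noise and contains the theorem and its proof.

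\section{Closed billiard}\label{sec.closed}

\subsection{Definition of the dynamics}

The stadium~\cite{bunimovich} has two flat sides $0\le x\le\ell$ at distance $2$ from each other, joined by two semicircular arcs of radius $1$. We call the four meeting points \emph{junctions}. A collision is a point $z=(q,\alpha)$, where $q$ is the arclength and $\alpha\in(-\pi/2,\pi/2)$ is the angle between the outgoing velocity and the normal. The grazing angle is $\psi=\pi/2-|\alpha|$. Time counts collisions, and the billiard map $T$ preserves the probability measure
\begin{equation}
d\mu=\frac{\cos\alpha\,dq\,d\alpha}{4(\pi+\ell)}.
\end{equation}

A maximal sequence of consecutive collisions with one arc is a \emph{run}, and a maximal sequence with the flat sides is a \emph{passage}. A collision with a flat side that follows a run is an \emph{entrance}. Let $\theta$ be the angle between the velocity and the direction perpendicular to the flat sides, positive towards increasing $x$, and call $v=\tan\theta$ the \emph{slope}. In a passage $T(x,v)=(x+2v,v)$, and $\cos\alpha\,dq\,d\alpha=(1+v^2)^{-3/2}dx\,dv$.

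\subsection{Phase space components}\label{ssec.components}

Three kinds of motion have to be distinguished.

\begin{itemize}
\item[(i)] {\bf Chaotic motion.} Let $Y$ be the set of first collisions of runs and $F$ the first return map to $Y$. The map $F$, with the measure $\mu|_Y$, is modeled by a Young tower~\cite{young} whose return time has an exponential tail~\cite{markarian,CZ,BG}.

\item[(ii)] {\bf Sliding orbits.} In a run $\psi$ is conserved and each step advances by $2\psi$. In general, a small grazing angle $\psi$ is followed by one of size $O(\sqrt\psi)$. Indeed, the next collision is at distance $O(\psi)$ from the tangent line, while a boundary point whose normal has rotated by $\beta$ is at distance at least $1-\cos\beta$ from that line.

\item[(iii)] {\bf MUPOs.} The collisions on the flat sides with $v=0$ form the bouncing-ball family. We write $D(\rho)$ for the set of collisions on the flat sides with $|v|\le\rho$, so that $\mu(D(\rho))=O(\rho)$.
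\end{itemize}

A trajectory close to the MUPOs drifts to an arc, turns around, and starts a new passage. The law of this turn is known~\cite{lee,AHO,BG}. We derive it in a form that tolerates perturbations. By symmetry it suffices to consider the right arc. Put $y=x-\ell$ and $r=|y|+|\theta|$.

\begin{lemma}\label{l.turn}
Let $r$ be small, and let each outgoing angle be perturbed by at most $\varepsilon\ll r$.

(a) Suppose that $(x,v)$ is the last collision of a passage, and let $U=(x+2v-\ell)/2v\in(0,1]$. After one or two collisions with the arc there is an entrance with slope $-R(U)v+O(\varepsilon+v^3)$, where
\begin{equation}\label{eq.R}
R(U)=\begin{cases}3-8U&\text{for }U\le1/3,\\ 4U-1&\text{for }U\ge1/3.\end{cases}
\end{equation}

(b) A collision on the arc is followed within two steps by an entrance with $|v|$ comparable to $r$.
\end{lemma}

\begin{proof}
Consecutive collisions are at vertical distance $2-O(r^2)$, and the normal to the arc is tilted by $\arcsin y$. Up to errors $e=O(\varepsilon+r^3)$ we therefore have
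\[
y_{j+1}=y_j+2\theta_j,\qquad \theta_{j+1}=\theta_j-2\max(y_{j+1},0).
\]
This piecewise linear map changes $r$ by a bounded factor. If $y_1>0$, it gives $y_0+2y_1+y_2=O(e)$. Three consecutive collisions with the arc would thus force $r=O(e)$, which is excluded. At an entrance $|y|\le2|\theta|+O(e)$, and (b) follows.

In (a) we have, up to $O(e)$, $y_1=2vU$, $\theta_1=(1-4U)v$ and $y_2=2v(1-3U)$. If $y_2>0$ there is a second collision with the arc, and $\theta_2=(8U-3)v$. The two expressions agree at $U=1/3$, so the error in $y_2$ does not affect the result.
\end{proof}

If the phase $U$ is uniformly distributed, then $R$ is uniform on $[1/3,3]$, with density $1/8+1/4=3/8$. In that case
\begin{equation}\label{eq.moments}
\EE R^{-1}=\tfrac34\ln3<1,\qquad \EE R^{-3/2}=\tfrac{\sqrt3}{2}<1 .
\end{equation}

\section{Open billiard}\label{sec.open}

\subsection{Definition of the dynamics}

Let $J$ be a nonempty open subset of the arcs whose closure contains no junction. The leak is $I=J\times(-\pi/2,\pi/2)$, so that the hole absorbs at all angles. The escape time $\tau$ is the first time $t\ge0$ at which the trajectory is in $I$. The survival probability is $P(t)=\PP(\tau>t)$, with initial conditions distributed according to $\mu$. Below, $c$ and $C$ denote positive constants that may depend on $\ell$ and $J$ and may change from line to line.

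\subsection{Survival probability}

Without noise the MUPOs produce a tail $P(t)\sim1/t$~\cite{AHO,DG}. This tail comes from a few long passages, and the decay is exponential if time is counted in runs.

\begin{lemma}\label{l.det}
$\mu\{z\in Y: F^jz\notin I\text{ for }0\le j<n\}\le Ce^{-cn}$.
\end{lemma}

\begin{proof}
We use the standard properties of the tower (see Ref.~\cite{young} or Sec.~3 of Ref.~\cite{MN}). Its invariant measure projects to $\mu|_Y$. After stable leaves are collapsed, the return map to its base has full branches and bounded distortion. Two orbits that follow the same branches for $2j$ returns are exponentially close in $j$ between the $j$th return and the next.

Since $I\cap Y$ has nonempty interior, there is therefore a finite word of branches whose occurrence forces a visit to $I$. By bounded distortion, this word has a conditional probability bounded from below in each successive group of returns. The probability of avoiding it for $n$ returns is thus exponentially small. Finally, the exponential tail of the return time and bounded distortion imply that $n$ returns take more than $Cn$ iterates of $F$ with exponentially small probability.
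\end{proof}

This is the only use that we make of hyperbolicity.

\section{Open noisy billiard}\label{sec.noisy}

\subsection{Definition of the dynamics}

Following Ref.~\cite{ALV}, at each collision we add to $\alpha$ an independent centered Gaussian kick with standard deviation $\sigma=\pi\xi$, truncated at $\alpha=\pm\pi/2$. We implement the truncation by drawing again whenever the result is not admissible. This defines a Markov chain $z_t$, whose law from $z_0=z$ is $\PP_z$. The asymptotic escape rate is $\gamma_\xi=-\lim_{t\to\infty}t^{-1}\ln P(t)$. Our bounds apply to both the upper and the lower limit, so we need not assume that they coincide.

In a passage of $t$ steps the slope diffuses by $\sigma\sqrt t$ and the position changes by $2vt$. The natural units of time and slope are therefore
\begin{equation}\label{eq.units}
t_*=\Big(\frac{\ell}{2\sigma}\Big)^{2/3},\qquad v_*=\sigma\sqrt{t_*}=\frac{\ell}{2t_*},
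\end{equation}
and the scaled variables are $X=x/\ell$, $V=v/v_*$ and $s=t/t_*$.

\subsection{Survival probability}

The limit is described by a process $Z_s=(X_s,V_s)$ that has no parameters. For $0<X<1$,
\begin{equation}\label{eq.limit}
dX=V\,ds,\qquad dV=dB,
\end{equation}
where $B$ is a standard Brownian motion. At $X=0$ and $X=1$ the velocity jumps from $V$ to $-RV$, with independent factors $R$ uniform on $[1/3,3]$. Almost surely each wall is reached with nonzero velocity~\cite{mckean}. The state space $\mathcal S$ consists of $(0,1)\times\mathbb R$ and the wall points with nonzero inward velocity. The process ends at the time $\zeta$ at which its reflections accumulate. We define
\begin{gather}
p_s(Z)=\PP_Z(\zeta>s),\qquad \Psi(s)=\sup_{\mathcal S}p_s,\qquad \Lambda=-\lim_{s\to\infty}\frac{\ln\Psi(s)}{s},\\
\Phi(s)=\int_0^1\!\!\int_{-\infty}^{\infty}p_s(X,V)\,dV\,dX .
\end{gather}
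The limit $\Lambda$ exists because $\Psi$ is submultiplicative.

\begin{theorem}
One has $0<\Lambda<\infty$. For every $\ell>0$ and every hole $J$ as above, the following statements hold.

(a) As $\xi\to0$,
\begin{equation}\label{eq.rate}
\gamma_\xi=(\Lambda+o(1))\Big(\frac{2\pi\xi}{\ell}\Big)^{2/3}.
\end{equation}

(b) For every $s>0$,
\begin{equation}\label{eq.scaling}
\lim_{\xi\to0}t_*P(st_*)=\frac{\ell^2}{4(\pi+\ell)}\,\Phi(s).
\end{equation}

(c) The function $\Phi$ is continuous, and
\begin{equation}\label{eq.regimes}
\Phi(s)=\begin{cases}\dfrac{4+3\ln3}{4-3\ln3}\;\dfrac{1+o(1)}{s}&\text{for }s\to0,\\[2ex] e^{-\Lambda s+o(s)}&\text{for }s\to\infty.\end{cases}
\end{equation}
\end{theorem}

The regimes in Eq.~(\ref{eq.regimes}) correspond to the following trajectories.
\begin{itemize}
\item $s\ll1$, power law: the survivors have slopes of order $1/t\gg v_*$, which the noise has no time to change. The amplitude of $P(t)$ does not depend on $\xi$. Its numerical factor is the one that appears in the limit theorem of B\'alint and Gou\"ezel for the closed stadium~\cite{BG}.
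\item $s\gg1$, exponential: the survivors keep slopes of order $v_*$. They are lost when successive turns increase $|V|$ geometrically, so that it diverges at the finite time $\zeta$. What follows takes $o(t_*)$ steps, which is why the hole does not appear in the result.
\end{itemize}

Equation~(\ref{eq.limit}) is the random acceleration process, for which the exponent $2/3$ is well known. It has been studied with a fixed restitution coefficient~\cite{CSB} and with absorbing walls~\cite{burkhardt}. The decay rate with absorbing walls, numerically about $1.10$~\cite{burkhardt}, is an upper bound on $\Lambda$. Our task is to derive the process from the billiard and to show that no other part of the noisy phase space traps trajectories for as long. We treat the sliding orbits in Sec.~\ref{ssec.sliding}, the chaotic motion in Sec.~\ref{ssec.chaotic} and the MUPOs in Sec.~\ref{ssec.mupo}. Sections~\ref{ssec.rate} and~\ref{ssec.times} combine them.

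Throughout the proof $\sigma$ is small, and
\begin{equation}
L=\lceil\ln^2\sigma\rceil,\quad \rho_1=\sigma^{0.43},\quad\rho_2=\sigma^{0.41},\quad t_1=\lceil\sigma^{-0.65}\rceil .
\end{equation}
Thus $v_*\ll\rho_1\ll\rho_2$ and $t_1\ll t_*$. A quantity is \emph{negligible} if it is $O(\sigma^n)$ for every $n$. Let $\sigma S_t$ be the sum of the first draws of the kicks up to time $t$. By symmetry we may count each draw in the direction of increasing $\theta$ or of increasing $\psi$. In any $1/\sigma$ steps, outside an event of negligible probability, all kicks are at most $\sigma L$ and $|S_j-S_i|\le L\sqrt{j-i}$. We discard such events without comment. Lemma~\ref{l.turn} then applies with error $O(\sigma L)$ whenever $\sigma L^2\le r\le C\rho_2$.

We compare passages with the \emph{linear model}
\begin{equation}\label{eq.linear}
x_{j+1}=x_j+2v_j,\qquad v_j=v_0+\sigma S_j .
\end{equation}
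Since $|\arctan v'-\arctan v|\le|v'-v|$, the true density of a transition $v\to v'$ is at least $(1+v'^2)^{-1}$ times that of the model. Consider a set of paths that stay on the flat sides and satisfy $\sum v_j^2\le\epsilon$. On such a set the true law is at least $1-\epsilon$ times the law of the model. The two can then be coupled to agree on this set, except with probability $\epsilon$.

\subsection{Escape of sliding trajectories}\label{ssec.sliding}

The noise does not preserve $\mu$, but it can increase the density only very close to grazing.

\begin{lemma}\label{l.sub}
If $f\ge0$ vanishes on $\{\psi<\sigma^{0.9}\}$, then $\int\EE_zf(z_1)\,d\mu(z)\le\int f\,d\mu$.
\end{lemma}

\begin{proof}
The map $T$ preserves $\mu$. Where $\psi\ge\sigma^{0.9}$ the truncation has a negligible effect, so the kick turns the density $\cos\alpha$ into $e^{-\sigma^2/2}\cos\alpha$ plus a negligible term. This is smaller than $\cos\alpha$, because $(1-e^{-\sigma^2/2})\cos\alpha\ge c\sigma^{2.9}$.
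\end{proof}

Let $G=\{\psi\le\psi_0\}$, where the constant $\psi_0$ is fixed in the next proof. Let $\tau_G$ be the first time in $I\cup G$.

\begin{lemma}\label{l.slide}
(a) The function $\Psi_G(s)=\limsup_{\sigma\to0}\sup_{z\in G}\PP_z(\tau>st_*)$ satisfies $s^{-1}\ln\Psi_G(s)\to-\infty$ as $s\to\infty$.

(b) If the initial measure is at most $A\mu$ with $A\ge1$, then
\[
\PP(\tau_G\le t_*,\ \tau-\tau_G>\sigma^{-0.6})\le CA\sigma^{1.1}.
\]
\end{lemma}

\begin{proof}
Follow a trajectory from $G$ for at most $1/\sigma$ steps. While $\psi$ is small the trajectory circulates in a fixed sense. In each step the normal rotates by the sum of the grazing angles at the two ends of the chord. Within a run $\psi$ changes only through the kicks, which raise it by at most $CL\sqrt\sigma$. During one revolution of the normal only a bounded number of steps enter or leave a run, and each takes $\psi$ to $O(\sqrt\psi+\sigma L)$.

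If $\psi_0$ is small enough, the normal therefore rotates in steps too short to jump over $J$, and the trajectory escapes within one revolution. Until it escapes,
\begin{equation}\label{eq.sumpsi}
\textstyle\sum_j\psi_j\le7,
\end{equation}
and all but $C$ of its steps lie inside runs.

(a) Divide time into blocks of $\lfloor t_*\rfloor$ steps. If a block starts at time $i$ and lies inside a run, then $\psi_j\ge\sigma\max(S_j-S_i,0)$ in that block, because a second draw is needed only when the first would make $\psi$ negative. The sums of these lower bounds over the blocks are independent and identically distributed. They converge in law to $\mathcal A=\frac\ell2\int_0^1\max(B_s,0)\,ds$. Survival up to $st_*$ requires that all but $C$ of the first $\lfloor s\rfloor$ of them add up to at most $7$. For large $s$ and every $\lambda>0$ this gives
\[
\Psi_G(s)\le s^Ce^{7\lambda}\big(\EE e^{-\lambda\mathcal A}\big)^{s-C-1}.
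\]
Since $\mathcal A>0$ almost surely, $\EE e^{-\lambda\mathcal A}\to0$ as $\lambda\to\infty$, and (a) follows.

(b) On the event in question, Eq.~(\ref{eq.sumpsi}) implies that at least $c\sigma^{-0.6}$ collisions before time $2t_*$ have $\psi\le C\sigma^{0.6}$. We have $\mu\{\psi\le\epsilon\}\le C\epsilon^2$. By Lemma~\ref{l.sub}, the set $\{\psi<\sigma^{0.9}\}$ is reached by time $2t_*$ with probability at most $CAt_*\sigma^{1.8}$. Before it is reached, the expected number of collisions with $\psi\le C\sigma^{0.6}$ is at most $CAt_*\sigma^{1.2}$. Markov's inequality gives the total bound $CAt_*\sigma^{1.8}\le CA\sigma^{1.1}$.
\end{proof}

\subsection{Escape from the chaotic component}\label{ssec.chaotic}

Noisy and deterministic trajectories separate after a few runs, so Lemma~\ref{l.det} cannot be transferred by comparing trajectories. We compare survival probabilities instead. If their norm decreases slowly, they must be almost constant along deterministic orbits, and these orbits reach the leak. The use of the dissipated norm is borrowed from the theory of enhanced diffusion~\cite{CKRZ}, and the summation along orbits is analogous to the path method for Markov chains~\cite{DS}. Single steps would give too weak a bound, so we cross long passages in blocks.

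For a set $H$, let $u_t(z)=\PP_z(z_0,\dots,z_t\notin H)$. Norms are those of $L^2(\mu)$.

\begin{lemma}\label{l.energy}
(a) If $H=I\cup G$, then $\|u_{t_1}\|^2\le CL^2\rho_1$.

(b) If $H=I\cup G\cup D(\rho_1)$, then $\sup_zu_{t_1}(z)$ is negligible.
\end{lemma}

\begin{proof}
Put $a_t=\|u_t\|^2$, $m=\lceil L^2/\rho_1\rceil$ and $k=\lfloor\sqrt m\rfloor$. Let $\Gamma$ be the set of $z$ such that $z,Tz,\dots,T^kz$ lie on the flat sides at distance at least $\rho_1$ from the junctions. Write $d_n=|u_t\circ T^n-u_t|$.

\emph{Step 1: approximate invariance.} We show that
\begin{equation}\label{eq.inv}
\int d_1^2\,d\mu\le C(a_t-a_{t+1}),\qquad\int_\Gamma d_k^2\,d\mu\le C(a_t-a_{t+k}).
\end{equation}
For $n=1$ or $n=k$, let $\Upsilon=u_t(z_n)\mathbf 1\{z_1,\dots,z_n\notin G\}$ and $M(z)=\EE_z\Upsilon$. Lemma~\ref{l.sub} gives $\int\EE_z\Upsilon^2d\mu\le a_t$. Both $M$ and $u_t$ are at least $u_{t+n}\ge0$. Hence each of
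\[
\int\mathrm{Var}_z\Upsilon\,d\mu,\qquad\|M-u_{t+n}\|^2,\qquad\|u_t-u_{t+n}\|^2
\]
is at most $a_t-a_{t+n}$. It remains to bound $u_t\circ T^n-M$ by the variance.

Write $\tilde M=M\circ T^{-n}$. Suppose that a cell $\mathcal C$ has the following property: for every $y\in\mathcal C$, the law of $z_n$ started from $T^{-n}y$ dominates $c$ times the uniform law on $\mathcal C$. (For $n=k$ we count only paths that avoid $G$.) Then $\mathrm{Var}_{T^{-n}y}\Upsilon$ is at least $c$ times the average of $(u_t(y')-\tilde M(y))^2$ over $y'\in\mathcal C$. Now write
\[
u_t(y)-\tilde M(y)=[u_t(y)-\tilde M(y')]+[\tilde M(y')-u_t(y'')]+[u_t(y'')-\tilde M(y)],
\]
square, and average over $y,y',y''\in\mathcal C$. We obtain
\begin{equation}\label{eq.cell}
\int_{\mathcal C}(u_t-\tilde M)^2\,dy\le\frac9c\int_{\mathcal C}\mathrm{Var}_{T^{-n}y}\Upsilon\,dy .
\end{equation}

For $n=1$ the cells are intervals of $\alpha$ at fixed $q$, with lengths between $\sigma/2$ and $\sigma$. They clearly have the required property. On cells not contained in $G$ the weight $\cos\alpha$ varies by a bounded factor. On the others $u_t=0$, and $\tilde M^2\le c^{-1}\mathrm{Var}\,\Upsilon$ holds pointwise. Summing over cells and integrating over $q$ gives the first bound in Eq.~(\ref{eq.inv}).

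For $n=k$ the cells are the rectangles of a grid in $(x,v)$, with sides $\sigma k^{3/2}$ and $\sigma k^{1/2}$, that meet $T^k\Gamma$. For $y$ in such a cell, the orbit from $T^{-k}y$ to $y$ stays within $3\sigma k^{3/2}$ of an orbit that starts in $\Gamma$, and it has $|v|\le C/k$. In the linear model the endpoint is Gaussian with mean $y$. In units of the sides of the cell its covariance tends to the nondegenerate matrix $\left(\begin{smallmatrix}4/3&1\\1&1\end{smallmatrix}\right)$, so its density on $\mathcal C$ is at least $c/|\mathcal C|$.

Given an endpoint in $\mathcal C$, each $S_j$ has conditional mean $O(\sqrt k)$ and conditional variance at most $k$. Thus $\max_{j\le k}|S_j|\le L\sqrt k$ with conditional probability at least $1/2$. Such paths stay on the flat sides because $L\sigma k^{3/2}\ll\rho_1$, and they have $\sum v_j^2\le C/k$. The true chain therefore has the required property as well. On these cells $\mu$ is comparable to $dx\,dv$, and Eq.~(\ref{eq.cell}) gives the second bound in Eq.~(\ref{eq.inv}).

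\emph{Step 2: deterministic orbits.} Let $\mathcal B$ be the set of points whose orbit, up to time $m$ and before reaching $H$, visits $Y$ at least $L$ times or visits $D(\rho_1)$. By Lemma~\ref{l.det} the first possibility has measure at most $Cme^{-cL}$, which is negligible. The second is impossible in case (b). In case (a) its measure is at most $C\rho_1+Cm\rho_1^2$, because the entrances in $D(\rho_1)$ lie within $2\rho_1$ of a junction. Thus $\mu(\mathcal B)\le CL^2\rho_1$ in case (a), and $\mu(\mathcal B)$ is negligible in case (b).

Let $z\notin\mathcal B$. Up to time $m$ and before reaching $H$, its orbit has $O(L)$ runs and passages. The runs have bounded length because $G\subset H$, and the passages have length at most $C/\rho_1$. Since $CL/\rho_1<m$, the orbit reaches $H$, where $u_t=0$, within $m$ steps.

Cut this orbit at the times $0,k,2k,\dots$ Only $O(L)$ of its collisions are on the arcs or within $\rho_1$ of a junction, so all but $O(L)$ blocks are complete and start in $\Gamma$. Bound the change of $u_t$ by $d_k$ on these blocks and by single steps on the others. The Cauchy--Schwarz inequality gives
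\[
u_t(z)^2\le\frac{2m}{k}\sum_{j<m/k}(\mathbf 1_\Gamma d_k^2)(T^{jk}z)+CLk\sum_{i<m}d_1^2(T^iz).
\]

\emph{Step 3: decay.} Integrating and using Eq.~(\ref{eq.inv}), we find
\[
a_t\le\mu(\mathcal B)+C\frac{m^2}{k^2}(a_t-a_{t+k})+CLkm\,(a_t-a_{t+1}).
\]
Sum this over $N$ consecutive times. Since $a_t$ decreases and $k\approx\sqrt m$, the result is
\[
Na_{t+N}\le N\mu(\mathcal B)+CLm^{3/2}a_t .
\]
For $N=\lceil2CLm^{3/2}\rceil$ this gives $a_{t+N}\le\mu(\mathcal B)+a_t/2$, and hence $a_{LN}\le2\mu(\mathcal B)+2^{-L}$. We have $LN\le CL^5\sigma^{-0.645}<t_1-2$, which proves (a).

For (b), start from any point. The angle of $z_1$ has density at most $C/\sigma$. If $z_1\notin G$, the position of $z_2$ is a monotone function of this angle, with derivative at least the chord length, which is at least $2\sin\psi_0$. The angle of $z_2$ again has conditional density at most $C/\sigma$. Hence $u_{t+2}(z)\le C\sigma^{-2}\int u_t\,d\mu\le C\sigma^{-2}\sqrt{a_t}$, and this is negligible for $t=LN$.
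\end{proof}

\subsection{Motion close to the MUPOs}\label{ssec.mupo}

We first show that the noise randomizes the phase $U$ of Lemma~\ref{l.turn}. Put $\Delta=\sigma^{0.4}$, and continue the linear model beyond the junctions. We call a path \emph{regular after step $k$} if it satisfies two conditions. First, $\Delta<x_k<\ell-\Delta$. Second, it is monotone, with $|v|\le C\rho_2$, from the last step before it next comes within $\Delta$ of a junction until it has passed that junction by $\Delta$.

\begin{lemma}\label{l.phase}
Let $k\ge c/\rho_2$. Up to an error $C\sigma^{0.01}$ in total variation, the linear model after step $k$ can be replaced by a copy that is shifted in $x$ by at most $\Delta$ and has the following property. On regular paths, $U$ is uniform and independent of the unshifted path and of the step at which the passage ends.
\end{lemma}

\begin{proof}
Given $v_k$, the position $x_k$ is Gaussian with variance $\sigma^2k(k^2-1)/3$. Adding an independent shift $h$, uniform on $[0,\Delta]$, therefore changes the law of $(x_k,v_k)$ by at most $C\Delta/(\sigma k^{3/2})\le C\sigma^{0.015}$. The same bound holds for the law of the later path.

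Fix a regular unshifted path. The values of $h$ for which the passage ends at a given step $j$ form an interval. Except for the first and the last of these intervals, its length is $2|v_j|$, and $U$ runs linearly through $(0,1)$ on it. The two exceptional intervals have probability at most $C\rho_2/\Delta=C\sigma^{0.01}$.
\end{proof}

\begin{lemma}\label{l.flight}
Start from an entrance with $|v|\le4\rho_2$, and put $w=|v|/v_*$. Except with probability $Ce^{-cw^3}+C\sigma^{0.01}$, the next entrance occurs within $\ell/|v|$ steps and has slope $-R\tilde v+O(\sigma L)$. Here $|\tilde v/v-1|\le0.04$, and $R$ is uniform on $[1/3,3]$ and independent of $\tilde v$.
\end{lemma}

\begin{proof}
For $w\le1$ the statement is empty if $C$ is large, and we count every such passage as exceptional. Let $w>1$. In the linear model, the slope changes by more than $0.04|v|$ within $\ell/|v|$ steps with probability at most $2\exp(-c|v|^3/\sigma^2)$, which is at most $2e^{-cw^3}$. Otherwise the path is regular after step $k=\lfloor\ell/(8|v|)\rfloor$, and $\sum v_j^2\le C\rho_2$. Lemmas~\ref{l.phase} and~\ref{l.turn} give the claim.
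\end{proof}

The next lemma shows that a trajectory with $|V|\gg1$ is unlikely to return to slopes of order $v_*$.

\begin{lemma}\label{l.fast}
For $z\in D(\rho_2)$ with $w=|v|/v_*\ge1$, and for $0<\delta\le1$,
\begin{equation}\label{eq.fast}
\PP_z(\tau>\delta t_*+2t_1)\le C(\delta w)^{-3/2}+\sigma^{0.009}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the slope grows to $\rho_2$.} Except with probability $Ce^{-cw^3}+C\rho_2$, the current passage leads within $\ell/|v|$ steps to an entrance whose slope has modulus between $|v|/4$ and $4|v|$. We then apply Lemma~\ref{l.flight} repeatedly, until the modulus of the slope at an entrance is at least $\rho_2$. As long as no exception occurs, the successive scaled speeds satisfy
\[
w_i\ge\frac w4\,\Pi_i,\qquad\Pi_i=\prod_{j\le i}(0.95R_j),
\]
with independent uniform factors $R_j$. By Eq.~(\ref{eq.moments}), $\kappa=\EE(0.95R)^{-3/2}<1$.

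The probability that more than $L$ passages are needed is at most $\kappa^L(4\rho_2/v_*)^{3/2}$, which is negligible. Since $e^{-cw^3}\le Cw^{-3/2}$, the exceptions have total probability at most $Cw^{-3/2}\sum_i\kappa^i+CL\sigma^{0.01}$. The time used is at most $C(t_*/w)\sum_{i\ge0}\Pi_i^{-1}$. By Minkowski's inequality the last sum has a finite moment of order $3/2$. The time therefore exceeds $\delta t_*$ with probability at most $C(\delta w)^{-3/2}$.

\emph{Step 2: the distribution spreads.} We are now at an entrance with $\rho_2\le|v|\le4\rho_2$. One more application of Lemma~\ref{l.flight} leads to an entrance $(x',v')$ with $\rho_2/4\le|v'|\le13\rho_2$. Moreover, $v'$ is within $O(\sigma L)$ of a variable whose density is at most $C/\rho_2$.

Put $n=\lfloor\ell/(100\rho_2)\rfloor$, and stop after a further $j$ steps, with $j$ chosen uniformly in $(n,2n]$. The trajectory stays on the flat sides and agrees with the linear model, except with probability $C\rho_2$. For given $j$, the density of the model is at most
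\[
\frac{C}{\sigma^2n^2}\exp\Big[-c\,\frac{(x-x'-2jv')^2}{\sigma^2n^3}-c\,\frac{(v-v')^2}{\sigma^2n}\Big].
\]
We have $|v'|\ll\sigma n^{3/2}$ and $n|v'|\ge c$. The average over $j$ is therefore at most $C(\sigma\sqrt n)^{-1}\exp[-c(v-v')^2/(\sigma^2n)]$. Since $\sigma L\ll\sigma\sqrt n$, its average over $v'$ is at most $C/\rho_2$. Up to mass $C\sigma^{0.01}$, the stopped trajectory thus has a density $f\le C/\rho_2$ with respect to $\mu$.

\emph{Step 3: escape.} By Lemma~\ref{l.energy}(a), the probability of avoiding $I\cup G$ for another $t_1$ steps is at most
\[
\|f\|\,\|u_{t_1}\|\le CL(\rho_1/\rho_2)^{1/2}=CL\sigma^{0.01}.
\]
By Lemma~\ref{l.slide}(b), escape follows within $\sigma^{-0.6}$ further steps, except with probability $C\sigma^{1.1}/\rho_2$. Steps 2 and 3 together take fewer than $2t_1$ collisions.
\end{proof}

\begin{lemma}\label{l.conv}
Let the initial point lie on a flat side, with scaled coordinates that converge to $Z\in\mathcal S$ as $\sigma\to0$. Then any fixed number of scaled passages converges in law to the corresponding part of the limit process, and $\tau/t_*$ converges in law to $\zeta$.
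\end{lemma}

\begin{proof}
The scaled linear model converges to the solution of Eq.~(\ref{eq.limit}), which reaches a wall at a finite positive time with nonzero velocity. The duration, end and final slope of the passage therefore converge too. The true passage has the same limit because $t_*v_*^2\to0$.

Apply Lemma~\ref{l.phase} with $k=\lfloor ht_*\rfloor$, and let first $\sigma\to0$ and then $h\to0$. The probability that the path is regular tends to one, the shift vanishes, and the path before step $k$ shrinks to its initial point. Hence $U$ is asymptotically uniform and independent of the scaled passage. By Lemma~\ref{l.turn} the next entrance converges in law to the state after the reflection $V\to-RV$. This holds for every convergent sequence of initial points, so the Markov property extends it to any fixed number of passages. These passages and turns avoid $I$. Consequently $\liminf\PP(\tau>st_*)\ge\PP_Z(\zeta>s)$.

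For the opposite bound we show that the speeds at the reflections are almost surely unbounded on $\{\zeta<\infty\}$. Suppose that they are bounded. Then there are only finitely many crossings of the interval, so eventually all reflections occur at one wall. Between two such reflections $V$ changes sign, and the continuity of $B$ forces the speeds to tend to zero.

Now let $\chi$ be the ratio of the return speed to the initial speed in an excursion from a single wall. McKean~\cite{mckean} showed that $\chi$ has density $\frac{3}{2\pi}\chi^{3/2}/(1+\chi^3)$, which gives $\EE\ln\chi=\pi/\sqrt3$. At a single wall the logarithm of the speed is thus a random walk with mean step $\pi/\sqrt3+\EE\ln R$. This is positive because $\pi/\sqrt3>\ln3$, so the walk almost surely does not tend to $-\infty$. Applying this after each reflection proves the claim. (This is the criterion for the absence of inelastic collapse~\cite{CSB}.)

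On $\{\zeta\le s\}$, a speed larger than any given $A$ is therefore reached after finitely many reflections. Lemma~\ref{l.fast} gives
\[
\liminf\PP(\tau\le(s+2\delta)t_*)\ge\PP_Z(\zeta\le s)-C(\delta A)^{-3/2}.
\]
Let $A\to\infty$ and then $\delta\to0$.
\end{proof}

Passing to the limit in Eq.~(\ref{eq.fast}), we obtain
\begin{equation}\label{eq.fastlimit}
p_\delta(X,V)\le C(\delta|V|)^{-3/2}\qquad(|V|\ge1,\ 0<\delta\le1).
\end{equation}
In particular, $\Phi(s)$ is finite for $s>0$. The last lemma deals with initial points that do not converge in $\mathcal S$.

\begin{lemma}\label{l.compact}
For every $\delta\in(0,1)$ there is a compact rectangle $K\subset(0,1)\times\mathbb R$ with the following property for small $\sigma$. From any point of $D(\rho_2)$, with probability at least $1-\delta$, the trajectory escapes or visits $K$ (in scaled coordinates) within $\delta t_*$ steps. Likewise, from any point of $\mathcal S$, with probability at least $1-\delta$, the limit process ends or visits $K$ within time $\delta$.
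\end{lemma}

\begin{proof}
Suppose first that $|V|<\eta$, with $\eta$ small, and let $j$ be the first time with $|\theta_j|\ge\eta v_*$. Up to time $\min(j,\delta t_*/3)$ the trajectory moves by less than $\ell/2$, so it can meet only the nearer arc, say the left one. Reflections at this arc increase $\theta$, so $\theta_i\ge\theta_0+\sigma S_i$ during this time. Therefore
\[
\limsup_{\sigma\to0}\PP(j>\delta t_*/3)\le\PP\Big(\max_{s\le\delta/3}B_s\le2\eta\Big),
\]
which is less than $\delta/3$ for small $\eta$. Before time $j$, each reflection at the arc changes $\theta$ by $O(\eta v_*)$, so it occurs within $O(\eta v_*)$ of a junction. By Lemma~\ref{l.turn}(b), at most two steps after time $j$ the trajectory is on a flat side with $|V|$ comparable to $\eta$.

If $|V|\ge A$ with $A$ large, Lemma~\ref{l.fast} gives escape in the required time.

It remains to treat $c\eta\le|V|\le A$. Choose $h<\delta/3$ so small that $4Ah<1/2$ and that, with probability at least $1-\delta/3$, the accumulated kicks stay below $c\eta v_*/20$ for $ht_*$ steps. In this time there is at most one turn, and $c\eta/10\le|V|\le4A$ on the flat sides. The trajectory then covers a scaled distance of order at least $\eta h$ in one direction. It therefore visits a rectangle $K$ that depends only on $\eta$, $A$ and $h$.

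The same three cases apply to the limit process, with Eq.~(\ref{eq.fastlimit}) in place of Lemma~\ref{l.fast}.
\end{proof}

\subsection{Dependence of the escape rate on the noise}\label{ssec.rate}

We now prove part (a) of the theorem. We use three properties of the limit process, where $K$ is the rectangle that Lemma~\ref{l.compact} provides for a given $\delta$.

\begin{itemize}
\item[(P1)] $\Psi(s+1)\le\sup_Kp_s+\delta\Psi(s)$. This follows from Lemma~\ref{l.compact} and the Markov property.

\item[(P2)] Every point of $K$ has an open neighborhood $O$ such that $\sup_Op_{s+1}\le\inf_Op_s+\delta\Psi(s)$ for all $s$. Indeed, for a short time $h$ the walls are unlikely to be reached, and the free process has a Gaussian density that depends continuously on its initial point. If $O$ is small, the laws of $Z_h$ from any two points of $O$ therefore differ by at most $\delta$ in total variation.

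\item[(P3)] From any compact subset of $(0,1)\times\mathbb R$, any given nonempty open subset is reached at time $1$ with probability bounded from below. Indeed, there is a smooth path inside $(0,1)$ with prescribed initial and final positions and velocities, and $V$ follows its derivative to any accuracy with positive probability. Compactness makes the bound uniform.
\end{itemize}

Property (P3) with the interior of $K$ as target gives $\Psi(n)\ge c^n$, so $\Lambda<\infty$. Lemma~\ref{l.compact}, (P3) with a target of large $|V|$, and Eq.~(\ref{eq.fastlimit}) give $\Psi(3)<1$, so $\Lambda>0$.

{\bf Lower bound on $\gamma_\xi$.} By Lemma~\ref{l.energy}(b), a trajectory from any point reaches $I\cup G\cup D(\rho_1)$ within $t_1=o(t_*)$ steps, except with negligible probability. From $G$ we use Lemma~\ref{l.slide}(a). From $D(\rho_1)$ we use Lemma~\ref{l.compact} with $\delta\to0$, followed by Lemma~\ref{l.conv}. The resulting bound is uniform on $K$, because Lemma~\ref{l.conv} holds for every convergent sequence of initial points. For $s>1$ we obtain
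\begin{equation}
\limsup_{\sigma\to0}\,\sup_z\PP_z(\tau>st_*)\le\max\{\Psi(s-1),\Psi_G(s-1)\}.
\end{equation}
By the Markov property, $\sup_z\PP_z(\tau>t)$ is submultiplicative in $t$. Hence
\[
\liminf_{\sigma\to0}t_*\gamma_\xi\ge-\frac1s\ln\max\{\Psi(s-1),\Psi_G(s-1)\},
\]
and the right-hand side tends to $\Lambda$ as $s\to\infty$.

{\bf Upper bound on $\gamma_\xi$.} We compare survival from different initial points, in the spirit of the theory of quasi-stationary distributions~\cite{CV}. Take $\delta=e^{-3\Lambda}/8$, and cover $K$ by finitely many neighborhoods from (P2). Using (P1), (P2) and (P3) in turn gives
\[
\Psi(s+3)\le C\inf_Kp_{s+1}+2\delta\Psi(s).
\]
By the definition of $\Lambda$, there are arbitrarily large $s$ with $\Psi(s+3)\ge\frac12e^{-3\Lambda}\Psi(s)$. For these $s$ we have $\inf_Kp_{s+1}\ge c_1\Psi(s)$, where $c_1\in(0,1)$ does not depend on $s$.

Let $K'$ be the rectangle of Lemma~\ref{l.compact} for $c_1/2$. The probability of surviving to time $s+1$ without visiting $K'$ during $[s,s+1]$ is at most $c_1\Psi(s)/2$. From $K'$ we return to $K$ by (P3). Thus, with $c_2>0$ independent of $s$,
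\begin{equation}\label{eq.return}
\inf_{Z\in K}\PP_Z\big(Z_{s'}\in\operatorname{int}K\text{ for some }s<s'<\zeta\big)\ge c_2\Psi(s).
\end{equation}

This event is an open condition on finitely many passages. By Lemma~\ref{l.conv}, the corresponding probability for the billiard is at least $c_2\Psi(s)/2$ for small $\sigma$, uniformly on $K$. Iteration gives $\PP_z(\tau>nst_*)\ge(c_2\Psi(s)/2)^n$ for all $n$ and all $z$ with scaled coordinates in $K$. These points have positive measure, so
\[
\limsup_{\sigma\to0}t_*\gamma_\xi\le-\frac1s\ln\frac{c_2\Psi(s)}2 .
\]
The right-hand side tends to $\Lambda$ along the chosen values of $s$. This proves Eq.~(\ref{eq.rate}).

The same rate holds for every initial distribution with $\PP(\tau>1)>0$. The lower bound was uniform in the initial point. For the upper bound, with positive probability one kick directs the trajectory to a flat side and the next puts it in $K$.

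\subsection{Dependence of the transition times on the noise}\label{ssec.times}

It remains to prove parts (b) and (c). We first show that $\zeta$ has no atoms at positive times from an interior point $Z$. The monotone function $\Phi$ has at most countably many jumps, so for given $s$ there are arbitrarily small $h$ such that it is continuous at $s-h$. Before a wall is reached, $Z_h$ has a bounded density. Hence $\PP_Z(\zeta=s)$ is at most the probability of reaching a wall by time $h$, which tends to zero with $h$. It follows that $\Phi$ is continuous.

{\bf Scaling limit.} Fix $s>0$, and put $w_0=\sigma^{-0.001}$ and $\rho_0=w_0v_*$. In this paragraph and the next two, constants may depend on $s$. By Lemma~\ref{l.fast},
\begin{equation}\label{eq.dom}
\PP_z(\tau>st_*/2)\le C\min(1,|V|^{-3/2})+\sigma^{0.009}\qquad\text{on }D(2\rho_0).
\end{equation}
On this set the two flat sides together carry the measure $(1+o(1))\,\ell^2\,dX\,dV/[4(\pi+\ell)t_*]$. Since $w_0\sigma^{0.009}\to0$, Lemma~\ref{l.conv} and dominated convergence show that the initial points in $D(2\rho_0)$ contribute the right-hand side of Eq.~(\ref{eq.scaling}). We must show that the other initial points contribute $o(1/t_*)$ to $P(st_*)$.

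By Lemmas~\ref{l.energy}(b) and~\ref{l.fast}, the set $H_0=I\cup G\cup D(\rho_0)$ is reached from any point within $Ct_*/w_0$ steps with probability at least $1/2$. It is therefore reached within $t_2=\lceil L^2t_*/w_0\rceil=o(t_*)$ steps, except with negligible probability. Trajectories that first meet $H_0$ in $I\cup G$ contribute $O(\sigma^{1.1})=o(1/t_*)$, by Lemma~\ref{l.slide}(b).

Suppose instead that the first point in $H_0$ belongs to $D(\rho_0)$. The current passage has then lasted at most $\ell/\rho_0$ steps, in which its angle has changed by at most $\sigma L\sqrt{\ell/\rho_0}\ll\rho_0$. It therefore began in $D(2\rho_0)$. Since $z_0\notin D(2\rho_0)$, it began with an entrance, and this entrance lies in the set $E$ of points of $D(2\rho_0)$ within distance $2|v|+3\sigma L$ of a junction. By Lemma~\ref{l.sub} and Eq.~(\ref{eq.dom}), these trajectories contribute at most
\[
t_2\int_E\PP_z(\tau>st_*/2)\,d\mu\le Ct_2v_*^2\big(w_0^{1/2}+w_0^2\sigma^{0.009}\big)\le\frac{CL^2}{t_*}\big(w_0^{-1/2}+w_0\sigma^{0.009}\big).
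\]
This is $o(1/t_*)$, which proves Eq.~(\ref{eq.scaling}).

{\bf Long times.} The Markov property gives $\Phi(s)\le\Phi(1)\Psi(s-1)$. Iterating Eq.~(\ref{eq.return}) gives $\Phi(ns)\ge|K|(c_2\Psi(s))^n$ for all $n$ and for arbitrarily large $s$. Together with the monotonicity of $\Phi$, these bounds yield $s^{-1}\ln\Phi(s)\to-\Lambda$.

{\bf Short times.} Let $|V|\to\infty$, and let $X'$ be the initial distance to the wall ahead. The Brownian motion has a vanishing effect on any fixed number $n$ of crossings. By Eqs.~(\ref{eq.fastlimit}) and~(\ref{eq.moments}), the time remaining after them exceeds $\epsilon/|V|$ with limiting probability at most $C\epsilon^{-3/2}(\sqrt3/2)^n$. Hence $|V|\zeta$ converges in law to $X'+\Sigma$, where
\[
\Sigma=\sum_{i\ge1}(R_1\cdots R_i)^{-1},\qquad\EE\Sigma=\frac{3\ln3}{4-3\ln3}.
\]
Substitute $V=W/s$ in the definition of $\Phi$. By Eq.~(\ref{eq.fastlimit}) the integrand is bounded by $C\min(1,|W|^{-3/2})$, so as $s\to0$,
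\[
s\Phi(s)\to\int_0^1\!\!\int_{-\infty}^\infty\PP(X'+\Sigma>|W|)\,dW\,dX'=1+2\,\EE\Sigma=\frac{4+3\ln3}{4-3\ln3}.
\]
This completes the proof of the theorem. \hfill$\square$

Equations~(\ref{eq.scaling}) and~(\ref{eq.regimes}) describe a single crossover. The $1/t$ law holds for small $t/t_*$, and the exponential decay at large $t/t_*$ already has the asymptotic rate of Eq.~(\ref{eq.rate}). No window is left for a $t^{-1/2}$ regime. In the notation of Ref.~\cite{ALV},
\begin{equation}
t_D\sim t_{III}\sim t_*=\Big(\frac{\ell}{2\pi\xi}\Big)^{2/3}.
\end{equation}

\section{Summary of conclusions}

We have determined the weak-noise survival probability of the stadium with a hole in its arcs, on the time scale on which the power law is cut off. The result confirms that MUPOs produce no regime of enhanced trapping, as predicted in Ref.~\cite{ALV}, and it adds three findings. First, the escape rate is proportional to $\xi^{2/3}$, and so is much larger than the rate $\xi^2$ associated with regular regions. Second, its prefactor and the whole crossover function are those of one limit process without parameters. Third, to leading order neither depends on the size or position of the hole.

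We have no closed form for $\Lambda$, and the error terms in the proof decay too slowly to indicate how small $\xi$ must be in practice. The proof uses a hole that lies on the arcs and absorbs at all angles, so that sliding orbits cannot jump over it. Holes on the flat sides, the angle-restricted leaks simulated in Ref.~\cite{ALV}, and billiards with islands are not covered.

\begin{thebibliography}{99}
\bibitem{rmp} E. G. Altmann, J. S. E. Portela, and T. T\'el, Rev. Mod. Phys. {\bf 85}, 869 (2013).
\bibitem{floriani} E. Floriani, R. Mannella, and P. Grigolini, Phys. Rev. E {\bf 52}, 5910 (1995).
\bibitem{kantz} E. G. Altmann and H. Kantz, Europhys. Lett. {\bf 78}, 10008 (2007).
\bibitem{endler} E. G. Altmann and A. Endler, Phys. Rev. Lett. {\bf 105}, 244102 (2010).
\bibitem{rodrigues} C. S. Rodrigues, A. P. S. de Moura, and C. Grebogi, Phys. Rev. E {\bf 82}, 026211 (2010).
\bibitem{nieto} A. R. Nieto, J. M. Seoane, and M. A. F. Sanju\'an, \emph{Trapping enhanced by noise in nonhyperbolic and hyperbolic chaotic scattering}, arXiv:2105.05746.
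\bibitem{ALV} E. G. Altmann, J. C. Leit\~ao, and J. Viana Lopes, \emph{Effect of noise in open chaotic billiards}, Chaos {\bf 22}, 026114 (2012); arXiv:1203.1791.
\bibitem{biswas} D. Biswas, \emph{Escape from noisy intermittent repellers}, arXiv:nlin/0004038.
\bibitem{chappell} D. J. Chappell and G. Tanner, \emph{A boundary integral formalism for stochastic ray tracing in billiards}, arXiv:1408.2352.
\bibitem{lin} K. K. Lin, \emph{Convergence of invariant densities in the small-noise limit}, arXiv:math/0406201.
\bibitem{mrstv} R. Markarian, L. T. Rolla, V. Sidoravicius, F. A. Tal, and M. E. Vares, \emph{Stochastic perturbations of convex billiards}, arXiv:1409.5617.
\bibitem{bunimovich} L. A. Bunimovich, Commun. Math. Phys. {\bf 65}, 295 (1979).
\bibitem{young} L.-S. Young, Ann. Math. {\bf 147}, 585 (1998).
\bibitem{markarian} R. Markarian, Ergodic Theory Dynam. Systems {\bf 24}, 177 (2004).
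\bibitem{CZ} N. Chernov and H.-K. Zhang, Nonlinearity {\bf 18}, 1527 (2005).
\bibitem{BG} P. B\'alint and S. Gou\"ezel, Commun. Math. Phys. {\bf 263}, 461 (2006).
\bibitem{lee} K.-C. Lee, Phys. Rev. Lett. {\bf 60}, 1991 (1988).
\bibitem{AHO} D. N. Armstead, B. R. Hunt, and E. Ott, Physica D {\bf 193}, 96 (2004).
\bibitem{DG} C. P. Dettmann and O. Georgiou, Physica D {\bf 238}, 2395 (2009); arXiv:0812.3095.
\bibitem{MN} I. Melbourne and M. Nicol, Commun. Math. Phys. {\bf 260}, 131 (2005); arXiv:math/0503693.
\bibitem{mckean} H. P. McKean, J. Math. Kyoto Univ. {\bf 2}, 227 (1963).
\bibitem{CSB} S. J. Cornell, M. R. Swift, and A. J. Bray, Phys. Rev. Lett. {\bf 81}, 1142 (1998).
\bibitem{burkhardt} T. W. Burkhardt, J. Phys. A {\bf 30}, L167 (1997).
\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik, and A. Zlato\v{s}, Ann. Math. {\bf 168}, 643 (2008).
\bibitem{DS} P. Diaconis and D. Stroock, Ann. Appl. Probab. {\bf 1}, 36 (1991).
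\bibitem{CV} N. Champagnat and D. Villemonais, Probab. Theory Relat. Fields {\bf 164}, 243 (2016).
\end{thebibliography}

\end{document}
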